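# A short proof of the Wiener–Landis test under Gaussian bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tralli and Uguzzoni characterized the regular boundary points of hypoelliptic diffusion operators with two-sided Gaussian bounds by the divergence of a series of balayages. We give a short proof under the same hypotheses. At an irregular point, each term of the series is bounded by an increment of a bounded monotone sequence plus a summable error. The proof uses no mean-value formula, Hölder estimate, Harnack inequality or bound on ratios of fundamental solutions.

## 1. Introduction

### The setting

Our hypotheses are those of [TU]. Let $S=\mathbb R^N\times(T_1,T_2)$, where $-\infty\le T_1<T_2\le\infty$, and write $z=(x,t)$ and $\zeta=(\xi,\tau)$. The operator

$$\mathcal H=\sum_{i,j}q_{ij}(z)\,\partial_{x_i}\partial_{x_j}+\sum_i q_i(z)\,\partial_{x_i}-\partial_t$$

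has smooth coefficients in $S$. The matrix $(q_{ij})$ is symmetric, nonnegative definite and nowhere zero. Both $\mathcal H$ and $\mathcal H^*$ are hypoelliptic.

Let $d$ be a complete metric on $\mathbb R^N$ with the segment property, and with the same topology and bounded sets as the Euclidean metric. Its open balls satisfy $|B(x,2r)|\le c_d|B(x,r)|$, where $|\cdot|$ is Lebesgue measure. With $Q=\log_2c_d$, this gives

$$|B(x,\theta r)|\le c_d\,\theta^Q|B(x,r)|\qquad(\theta\ge1).\tag{1}$$

There is a fundamental solution $\Gamma(z,\zeta)$, smooth off the diagonal and locally integrable in each variable, with $\mathcal H\Gamma(\cdot,\zeta)=-\delta_\zeta$ and $\mathcal H^*\Gamma(z,\cdot)=-\delta_z$. For $\varphi\in C_c(\mathbb R^N)$,

$$\int\Gamma(x,t,\xi,\tau)\varphi(\xi)\,d\xi\to\varphi(y)\quad\text{as }x\to y\text{ and either }t\downarrow\tau\text{ or }\tau\uparrow t.\tag{2}$$

Finally, $\Gamma(z,\zeta)=0$ for $t\le\tau$, and there are constants $\Lambda\ge1$ and $0<a_0\le b_0$ such that, for $t>\tau$,

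$$\frac{e^{-b_0d(x,\xi)^2/(t-\tau)}}{\Lambda\,|B(x,\sqrt{t-\tau})|}\le\Gamma(z,\zeta)\le\frac{\Lambda\,e^{-a_0d(x,\xi)^2/(t-\tau)}}{|B(x,\sqrt{t-\tau})|}.\tag{3}$$

By [BBLU], as explained in [TU], this setting covers the evolutive Hörmander operators $\sum a_{ij}X_iX_j+\sum b_jX_j-\partial_t$.

For $K\subset S$, let $W_K$ be the infimum of all nonnegative $\mathcal H$-superharmonic functions on $S$ that are at least $1$ on $K$. The *balayage* $V_K$ is the greatest lower semicontinuous minorant of $W_K$. It increases with $K$, and $0\le V_K\le1$.

Let $\Omega$ be a bounded open set with $\overline\Omega\subset S$. A point $z_0\in\partial\Omega$ is *regular* if, for every $f\in C(\partial\Omega)$, the Perron–Wiener solution with data $f$ tends to $f(z_0)$ at $z_0$.

**Theorem.** *Let $0<L_1<L_2<\cdots$ satisfy*

$$\sum_k\frac{L_k}{L_{k+p}}<\infty\quad\text{for some integer }p\ge1.\tag{4}$$

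*For $z_0\in\partial\Omega$, put*

$$A_k=\{z\in S\setminus\Omega:\ L_k\le\Gamma(z_0,z)\le L_{k+1}\}\cup\{z_0\}.$$

*Then $z_0$ is regular if and only if $\sum_kV_{A_k}(z_0)=\infty$.*

The main theorem of Tralli and Uguzzoni [TU, Theorem 1.3] is the case $L_k=\lambda^{-k\log k}$, with any $\lambda\in(0,1)$. In that case $L_k/L_{k+p}\le k^{-p\log(1/\lambda)}$, so (4) holds as soon as $p\log(1/\lambda)>1$.

### Previous work

For the heat equation, Landis [La] proved a test of this kind with rapidly growing levels. The test with geometric levels is due to Lanconelli [L] (necessity) and Evans and Gariepy [EG] (sufficiency). It was extended to smooth uniformly parabolic operators in [GL] and to the Heisenberg group in [GS]. Kogoj, Lanconelli and Tralli [KLT] used the levels $\lambda^{-k\log k}$ for Kolmogorov-type operators, and [TU] adapts their strategy.

Recently, Kim [K] gave a short proof of the Evans–Gariepy theorem, and Garofalo [G] proved its analogue for generalized Kolmogorov equations. Both use barriers built from an explicit fundamental solution. Under Gaussian bounds, [LTU] and, in the Euclidean case, Jung, Kim and Lee [JKL] give necessary conditions and sufficient conditions, which differ when $a_0<b_0$. To my knowledge, the proof in [TU] is the only previous proof of their theorem in its full generality.

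### What is new

The contribution is the proof, which simplifies that of [TU] in three places.

1. **Interaction between shells.** In [TU], one passes to an arithmetic progression of shells, with step tuned to a Hölder exponent. Hölder estimates then bound $\Gamma(z,\zeta)/\Gamma(z_0,\zeta)$ between different shells, and [KLT, Lemma 6.1] concludes. We replace all of this by Lemma 3 and a telescoping sum.
2. **The identity $V_K=\Gamma\mu_K$ at every point.** Section 2 of [TU] obtains it from mean-value formulas with sign-changing kernels, a reproduction formula and smooth approximation. Here it follows in a few lines from the minimum principle and (2).
3. **The part of a shell near time $t_0$.** We keep from [KLT, TU] the idea of cutting each shell at a time level. The estimates of [TU, Lemmas 3.1 and 3.2] become one pointwise inequality and one integration.

The extension to all sequences satisfying (4) needs no extra argument. Geometric levels do not satisfy (4), and we do not claim the test for them.

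Several ingredients are classical. The necessity argument follows [L]. The arguments for Lemma 1(b) and the mass bound (8) appear in [LTU, Section 2]. Reducing oscillation by a lower kernel bound, as in Lemma 3, is a standard device; see [FS].

## 2. Potentials

We use three basic facts from the potential theory of Lanconelli and Uguzzoni [LU], all of which are also used in [TU]. A *measure* will mean a finite nonnegative Borel measure with compact support in $S$. Its potential

$$\Gamma\nu(z)=\int\Gamma(z,\zeta)\,d\nu(\zeta)$$

is lower semicontinuous by Fatou's lemma, and solves $\mathcal Hu=0$ off $\operatorname{supp}\nu$. Translate time so that $z_0=(x_0,0)$, and put

$$\rho(z)=\big(d(x,x_0)^4+t^2\big)^{1/4},\qquad C_r=\{z\in S:\ t\le0,\ \rho(z)\le r\}.$$

**(F1) Minimum principle** [LU, Proposition 3.10]. Let $U$ be a bounded open set with $\overline U\subset S$. A superharmonic function on $U$ with nonnegative lower limit at every point of $\partial U$ is nonnegative.

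**(F2) Equilibrium measure** [LU, Proposition 8.3]. Every compact $K\subset S$ carries a measure $\mu_K$ such that $\Gamma\mu_K\le1$ in $S$ and $V_K=\Gamma\mu_K$ *almost everywhere*.

**(F3) Thinness criterion** [LU, Theorem 4.6]. The point $z_0$ is irregular if and only if $V_{C_r\setminus\Omega}(z_0)\to0$ as $r\to0$.

We apply (F1) in the following form.

**Comparison.** *Let $\nu$ be a measure, and let $w\ge0$ be superharmonic in an open set $U\subset S\setminus\operatorname{supp}\nu$. If $w-\Gamma\nu$ has nonnegative lower limit at every point of $S\cap\partial U$, then $w\ge\Gamma\nu$ in $U$.*

Indeed, (1) and (3) give $\Gamma(z,\zeta)\le\text{const}/|B(\xi,d(x,\xi))|$. Hence $\Gamma\nu\to0$ as $x\to\infty$, uniformly in $t$. Take any $T_1<\sigma<T<T_2$ with $\operatorname{supp}\nu\subset\{\sigma<t<T\}$, so that $\Gamma\nu=0$ near time $\sigma$. For $\varepsilon>0$ and all large $\ell$, (F1) applies to $w-\Gamma\nu+\varepsilon/(T-t)$ on $U\cap\big(B(x_0,\ell)\times(\sigma,T)\big)$. Let $\ell\to\infty$ and then $\varepsilon\to0$.

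For $T_1<\tau<t$, write $P_\tau u(z)=\int\Gamma(x,t,\xi,\tau)\,u(\xi,\tau)\,d\xi$.

**Lemma 1.** *Let $K\subset S$ be compact.*

*(a) If $u\ge0$ solves $\mathcal Hu=0$ in $\mathbb R^N\times(\sigma,T_2)$, where $\sigma>T_1$, then $P_\tau u(z)\le u(z)$ for $\sigma<\tau<t$.*

*(b) If $\operatorname{supp}\nu\subset K$ and $\Gamma\nu\le1$ in a neighbourhood of $K$, then $\Gamma\nu\le V_K$ in $S$.*

*(c) $V_K=\Gamma\mu_K$ at every point of $S$.*

*Proof.* (a) Take $\varphi\in C_c(\mathbb R^N)$ with $0\le\varphi\le u(\cdot,\tau)$. By (2), comparison applies on $\{t>\tau\}$ with $w=u$ and $\nu=\varphi\,d\xi\otimes\delta_\tau$. Now let $\varphi$ increase to $u(\cdot,\tau)$.

(b) Let $w$ be any function in the infimum defining $W_K$. On $K$ we have $w\ge1\ge\Gamma\nu$. Since $w$ is lower semicontinuous and $\Gamma\nu\le1$ near $K$, comparison gives $w\ge\Gamma\nu$ on $S\setminus K$ as well. Thus $\Gamma\nu$ is a lower semicontinuous minorant of $W_K$.

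(c) Part (b) gives $\Gamma\mu_K\le V_K$. For the converse, fix $z\in S$ and let $T_1<\tau<t$. For every $\eta\in S$,

$$P_\tau[\Gamma(\cdot,\eta)](z)\le\Gamma(z,\eta).$$

This is (a) if $\eta$ lies strictly before time $\tau$, and otherwise the left side is zero. Integrating against $\mu_K$, and using (F2) and Fubini's theorem, we get

$$P_\tau V_K(z)=P_\tau(\Gamma\mu_K)(z)\le\Gamma\mu_K(z)\quad\text{for almost every }\tau<t.$$

Suppose $0<a<V_K(z)$. By lower semicontinuity, there is $\varphi\in C_c(\mathbb R^N)$ with $\varphi(x)=a$ and $\varphi\le V_K(\cdot,\tau)$ for all $\tau$ near $t$. By (2), $\liminf_{\tau\uparrow t}P_\tau V_K(z)\ge a$. Hence $a\le\Gamma\mu_K(z)$, which proves $V_K(z)\le\Gamma\mu_K(z)$. ∎

## 3. Two lemmas from the Gaussian bounds

Fix $r_*>0$ with $[-4r_*^2,r_*^2]\subset(T_1,T_2)$, and put

$$g=\Gamma(z_0,\cdot),\qquad v(r)=|B(x_0,r)|,\qquad c=\Lambda^{-1}c_d^{-2}e^{-4b_0}.$$

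The function $v$ is nondecreasing, left-continuous and positive on $(0,\infty)$, with $v(0)=v(0+)=0$ and $v(\infty)=\infty$. So for each $m>0$ there is $R(m)\in(0,\infty)$ such that

$$v(r)\le m\iff r\le R(m).\tag{5}$$

The function $R$ is nondecreasing, and $R(m)\to0$ as $m\to0$.

**Lemma 2.** *If $r>0$, $d(x,x_0)\le r$, $d(\xi,x_0)\le r$ and $r^2\le t-\tau\le4r^2$, then*

$$\Gamma(z,\zeta)\ge c/v(r).\tag{6}$$

*There is a constant $M$ such that*

$$g(z)\,v(\rho(z))^2\le M\,v\big(\sqrt{|t|}\big)\qquad(z\in S).\tag{7}$$

*For every compact $K\subset C_{r_*}$ and every $m>0$,*

$$\mu_K\big(\{v(\rho)\le m\}\big)\le m/c.\tag{8}$$

*Proof.* Inequality (6) follows from (3), since $d(x,\xi)^2\le4(t-\tau)$ and $|B(x,\sqrt{t-\tau})|\le v(4r)\le c_d^2v(r)$.

In (7) we may assume $t<0$, since otherwise $g(z)=0$. Put $s=\sqrt{|t|}$ and $\theta=\rho(z)/s\ge1$. Then $d(x,x_0)^2/s^2\ge\theta^2-1$, so (1) and (3) give

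$$g(z)\,v(\rho(z))^2\le\Lambda c_d^2\,\theta^{2Q}e^{-a_0(\theta^2-1)}\,v(s).$$

The coefficient of $v(s)$ is bounded for $\theta\ge1$.

For (8), let $r=\min\{R(m),r_*\}$. Then $K\cap\{v(\rho)\le m\}\subset C_r$ and $v(r)\le m$. By (6),

$$1\ge\Gamma\mu_K(x_0,r^2)\ge c\,\mu_K(C_r)/m.\qquad∎$$

The next lemma is the key step. As long as a balayage is small at $z_0$, adding a later set near $z_0$ increases it by a fixed fraction of that set's potential.

**Lemma 3.** *Let $0<r\le r_*$. Let $K\subset\{t\le-4r^2\}$ and $E\subset\{\rho<r\}$ be compact subsets of $S$, with $V_K(z_0)\le c/2$. If $\operatorname{supp}\nu\subset E$ and $\Gamma\nu\le1$, then*

$$V_K+\tfrac c2\,\Gamma\nu\le V_{K\cup E}.$$

*Proof.* Put $u=V_K=\Gamma\mu_K$. Both $u$ and $1-u$ are nonnegative solutions in $\{t>-4r^2\}$. Let $\rho(z)<r$ and $\tau=-2r^2$. Apply Lemma 1(a) and (6) to $u$ at $z_0$ and to $1-u$ at $z$, and add:

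$$u(z_0)+\big(1-u(z)\big)\ge\frac c{v(r)}\int_{B(x_0,r)}\big[u(\xi,\tau)+1-u(\xi,\tau)\big]\,d\xi=c.$$

Hence $u\le1-c/2$ on $\{\rho<r\}$, and so

$$\Gamma\big(\mu_K+\tfrac c2\nu\big)=u+\tfrac c2\Gamma\nu\le1$$

there. The same bound holds on $\{t<-r^2\}$, where $\Gamma\nu=0$. These two open sets cover $K\cup E$, so Lemma 1(b) applies. ∎

## 4. Proof of the theorem

By (4), $L_k/L_{k-p}\to\infty$ and $L_k\to\infty$. Put $r_k=R(1/L_k)$, a nonincreasing sequence that tends to $0$.

Since $\sqrt{|t|}\le\rho$, inequality (7) gives $v(\rho)\le M/L_k$ on $A_k$. For large $k$ it follows that $v(4\rho)\le c_d^2M/L_k\le1/L_{k-p}$ on $A_k$. Also $t\le0$ on $A_k$. By (5),

$$A_k\subset C_{r_{k-p}/4}\setminus\Omega\qquad\text{for all large }k.\tag{9}$$

As $g$ is continuous away from $z_0$, the set $A_k$ is compact for large $k$. Every term of the series is at most $1$, so only large $k$ matter.

### If the series converges, then $z_0$ is irregular

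Let $0<r\le r_*$ and $F=C_r\setminus\Omega$, and let $j$ be large. The set $F$ is covered by $\{g\le L_j\}$ and the sets $A_k$ with $k\ge j$. Lemma 1(b), applied to $\mu_F|_{A_k}$, gives $\int_{A_k}g\,d\mu_F\le V_{A_k}(z_0)$. By Lemma 1(c) and (8),

$$V_F(z_0)=\int g\,d\mu_F\le\frac{L_j\,v(r)}c+\sum_{k\ge j}V_{A_k}(z_0).$$

Let $r\to0$ and then $j\to\infty$. By (F3), $z_0$ is irregular.

### If $z_0$ is irregular, then the series converges

By (F3), we may decrease $r_*$ so that $F=C_{r_*}\setminus\Omega$ satisfies $V_F(z_0)\le c/2$. Put

$$K_j=F\cap\{t\le-r_j^2\},\qquad h_j=V_{K_j}(z_0).$$

The sequence $(h_j)$ is nondecreasing and lies in $[0,c/2]$.

Let $k$ be so large that (9) holds and $r_{k-p}\le r_*$. Then $A_k\subset F$. Put

$$n=k+1+2p,\qquad\mu=\mu_{A_k},\qquad E=A_k\cap\{t\le-r_n^2\}.$$

By Lemma 1(c), $V_{A_k}(z_0)=\int g\,d\mu$. We estimate the integral separately over $E$ and $A_k\setminus E$.

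By (9), Lemma 3 applies with $r=r_{k-p}/2$, $K=K_{k-p}$ and $\nu=\mu|_E$. Since $K_{k-p}\cup E\subset K_n$, evaluation at $z_0$ gives

$$\int_Eg\,d\mu\le\frac2c\,(h_n-h_{k-p}).$$

On $A_k\setminus E$ we have $g\le L_{k+1}$ and $v(\sqrt{|t|})\le1/L_n$. By (7), at any point of this set where $g>y>0$, we have $v(\rho)\le(M/(yL_n))^{1/2}$. Hence (8) gives

$$\int_{A_k\setminus E}g\,d\mu=\int_0^{L_{k+1}}\mu\big(\{g>y\}\setminus E\big)\,dy\le\frac1c\int_0^{L_{k+1}}\Big(\frac M{yL_n}\Big)^{1/2}dy=\frac2c\Big(\frac{ML_{k+1}}{L_n}\Big)^{1/2}.$$

Add the two estimates and use $2\sqrt{ab}\le a+b$. For all large $k$,

$$V_{A_k}(z_0)\le\frac2c\,\big(h_{k+1+2p}-h_{k-p}\big)+\frac{\sqrt M}c\left(\frac{L_{k+1}}{L_{k+1+p}}+\frac{L_{k+1+p}}{L_{k+1+2p}}\right).$$

The first terms telescope, with sum at most $3p+1$. The second terms are summable by (4). Therefore $\sum_kV_{A_k}(z_0)<\infty$. ∎

## References

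[BBLU] M. Bramanti, L. Brandolini, E. Lanconelli, F. Uguzzoni, *Non-divergence equations structured on Hörmander vector fields: heat kernels and Harnack inequalities*, Mem. Amer. Math. Soc. 204 (2010), no. 961.

[EG] L. C. Evans, R. F. Gariepy, *Wiener's criterion for the heat equation*, Arch. Rational Mech. Anal. 78 (1982), 293–314.

[FS] E. B. Fabes, D. W. Stroock, *A new proof of Moser's parabolic Harnack inequality using the old ideas of Nash*, Arch. Rational Mech. Anal. 96 (1986), 327–338.

[G] N. Garofalo, *Wiener's criterion for generalized Kolmogorov equations*, arXiv:2611.35592 (2026).

[GL] N. Garofalo, E. Lanconelli, *Wiener's criterion for parabolic equations with variable coefficients and its consequences*, Trans. Amer. Math. Soc. 308 (1988), 811–836.

[GS] N. Garofalo, F. Segala, *Estimates of the fundamental solution and Wiener's criterion for the heat equation on the Heisenberg group*, Indiana Univ. Math. J. 39 (1990), 1155–1196.

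[JKL] P. Jung, S. Kim, S. Lee, *Wiener-type criteria for parabolic equations with two-sided Gaussian bounds*, arXiv:2611.31788 (2026).

[K] S. Kim, *A quantitative Wiener criterion for the heat equation*, arXiv:2611.39691 (2026).

[KLT] A. E. Kogoj, E. Lanconelli, G. Tralli, *Wiener–Landis criterion for Kolmogorov-type operators*, Discrete Contin. Dyn. Syst. 38 (2018), 2467–2485.

[L] E. Lanconelli, *Sul problema di Dirichlet per l'equazione del calore*, Ann. Mat. Pura Appl. (4) 97 (1973), 83–114.

[La] E. M. Landis, *Necessary and sufficient conditions for the regularity of a boundary point for the Dirichlet problem for the heat equation*, Dokl. Akad. Nauk SSSR 185 (1969), 517–520.

[LTU] E. Lanconelli, G. Tralli, F. Uguzzoni, *Wiener-type tests from a two-sided Gaussian bound*, Ann. Mat. Pura Appl. (4) 196 (2017), 217–244.

[LU] E. Lanconelli, F. Uguzzoni, *Potential analysis for a class of diffusion equations: a Gaussian bounds approach*, J. Differential Equations 248 (2010), 2329–2367.

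[TU] G. Tralli, F. Uguzzoni, *A Wiener test à la Landis for evolutive Hörmander operators*, arXiv:1903.04438 (2019).
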